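\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\nn}{\mathrm n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sm}{\mathcal S_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\bw}{\mathbf w}
\newcommand{\bR}{\mathbf R}
\newcommand{\wk}{\rightsquigarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
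\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The sharp threshold for the focusing NLS on $\mathbb T^3$]
{Potential wells and the sharp threshold for the energy-critical focusing NLS on $\mathbb T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove global well-posedness for the focusing quintic Schr\"odinger
equation on the standard three-torus on the closure of every bounded
component of every sublevel set of the energy at fixed mass.
Such components exist exactly when the mass is below $4\pi^3$, and the one
remaining component always contains data that blow up.
This extends the theorem of Chen and Wang and gives its endpoint.
For small mass $m$ the condition is also necessary: up to and including the
mountain-pass energy, every other solution is a standing wave or blows up in
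finite time. That energy equals $E(W)-\frac12c_*m+o(m)$, where $c_*$ is given
by a lattice sum. The constant $c_*$ is the optimal mass correction at small
mass, and it is strictly smaller than the Sobolev constant used so far.
\end{abstract}
\maketitle

\section{Introduction}

On $\T^3=(\R/2\pi\Z)^3$ we study the equation
\begin{equation}\label{eq:nls}
 \ii\partial_tu+\Delta u=-|u|^4u,\qquad u(0)=u_0\in H^1(\T^3),
\end{equation}
which conserves $M(f)=\|f\|_2^2$ and
$E(f)=\frac12\|\nabla f\|_2^2-\frac16\|f\|_6^6$.
Let $W=(1+|x|^2/3)^{-1/2}$ be the Euclidean ground state, and set
\[
 G=\|\nabla W\|_{L^2(\R^3)}^2=\tfrac{3\sqrt3}{4}\pi^2,\qquad
 A_c(f)=\|\nabla f\|_2^2+cM(f),\qquad E_c=E+\tfrac c2M.
\]
On $\R^3$ one has $\|f\|_6^6\le G^{-2}\|\nabla f\|_2^6$, with equality only
for multiples, translates and dilates of $W$ \cite{Aubin,Talenti}.
There is a least $c_0<\infty$ such that
\begin{equation}\label{eq:sobolev}
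 \|f\|_6^6\le G^{-2}A_{c_0}(f)^3\qquad\text{for all }f\in H^1(\T^3),
\end{equation}
and $c_0\ge G^{2/3}/(4\pi^2)$ \cite[Lemma 2.1]{CW}.
Chen and Wang \cite{CW} proved global well-posedness when
$A_c(u_0)<G$ and $E_c(u_0)<G/3$ for some $c\ge c_0$.

We replace these inequalities by a condition on the components of
\[
 \Sigma(m,e)=\{f\in\Sm:E(f)<e\},\qquad
 \Sm=\{f\in H^1(\T^3):M(f)=m\}.
\]
The components are open in $\Sm$, path connected, and invariant under the flow.

\begin{theorem}\label{thm:main}
Let $m>0$ and $e\in\R$.
\begin{enumerate}[label=(\roman*)]
\item The set $\Sigma(m,e)$ has exactly one unbounded component $\cB(m,e)$.
It contains data whose solutions blow up in finite time. The remainder
$\cW(m,e)=\Sigma(m,e)\setminus\cB(m,e)$ is bounded in $H^1$.
\item For every $u_0$ in the $H^1$ closure $\overline{\cW(m,e)}$, equation
\eqref{eq:nls} has a unique global solution in
$C(\R;H^1)\cap X^1_{\rm loc}(\R)$. For each $T<\infty$, the map $u_0\mapsto u$ is
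continuous and bounded from $\overline{\cW(m,e)}$ into $X^1([-T,T])$.
\item The set $\cW(m,e)$ is nonempty for some $e$ if and only if $m<4\pi^3$.
\end{enumerate}
\end{theorem}

Let $\kappa_m=(m/8\pi^3)^{1/2}$ be the positive constant of mass $m$, and
define the mountain-pass level
\[
 \gamma(m)=\inf\{e:\kappa_m\in\cB(m,e)\}.
\]
We write $\Sigma_m,\cB_m,\cW_m$ for the three sets at $e=\gamma(m)$.
Let $c_*$ be the unique positive solution of
\begin{equation}\label{eq:cstar}
 \sum_{k\in\Z^3\setminus\{0\}}\frac{\e^{-2\pi\sqrt{c_*}\,|k|}}{|k|}=2\pi\sqrt{c_*}.
\end{equation}
For small mass, Theorem~\ref{thm:main} has a converse.

\begin{theorem}\label{thm:sharp}
One has $c_*<c_0$ and
\begin{equation}\label{eq:gamma}
 \gamma(m)=\frac G3-\frac{c_*}2m+o(m)\qquad\text{as }m\to0.
\end{equation}
There is $m_0>0$ with the following property. If $0<m<m_0$, $u_0\in\Sm$ and
$E(u_0)\le\gamma(m)$, then the solution of \eqref{eq:nls} exists for all
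$t\in\R$ if and only if $u_0\in\overline{\cW_m}$ or the solution is a standing
wave. For $u_0\in\cB_m$, the whole lifespan has length at most
$C\sqrt m\,\max\{1,(\gamma(m)-E(u_0))^{-1/2}\}$.
\end{theorem}

The level $\gamma(m)$ cannot be raised, since for $e>\gamma(m)$ the component
$\cB(m,e)$ contains both the constants and $\cB_m$.
In terms of the mass-corrected thresholds, the theorems give the following.

\begin{corollary}\label{cor:c}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $c\ge c_0$, $A_c(u_0)\le G$ and $E_c(u_0)\le G/3$, the solution is global.
\item Let $c>c_*$, $E_c(u_0)\le G/3$, and let $M(u_0)$ be small depending on
$c$. If $A_c(u_0)<G$, the solution is global. Otherwise it blows up in finite
time in both directions.
\item If $c<c_*$, there are data of every sufficiently small mass with
$A_c(u_0)<G$ and $E_c(u_0)<G/3$ that blow up in finite time in both directions.
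\end{enumerate}
\end{corollary}

Numerically $c_*\approx0.096$, while $c_0>0.138$. The hypotheses of \cite{CW}
force $m<4\pi^2G^{1/3}<93$, while $4\pi^3>124$.
Theorem~\ref{thm:main} holds for all masses, but we prove its converse only
for small mass. Whether all data in $\cB_m$ blow up when $m_0\le m<4\pi^3$
is left open.

The critical local theory on $\T^3$ is due to Herr, Tataru and Tzvetkov
\cite{HTT}, and the defocusing global theory to Ionescu and Pausader \cite{IP}.
Mass-corrected thresholds were introduced by Yue \cite{Yue} on $\T^4$ and used
by Kwak \cite{Kwak} in dimensions $d\ge4$. Our global existence proof takes as
input the three-dimensional result, which rests on the Euclidean scattering
theorem of Su and Zhao \cite{SZ}; see also \cite{CH}.

\begin{theorem}[Chen--Wang {\cite[Theorem 1.1]{CW}}]\label{thm:CW}
Let $0<E_0<G/3$. If $A_{c_0}(u_0)<G$ and $E_{c_0}(u_0)\le E_0$, then the solution of
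\eqref{eq:nls} is global and $\|u\|_{X^1([-T,T])}\le C(E_0,T)$.
\end{theorem}

The potential-well dichotomy goes back to Payne and Sattinger \cite{PS}.
For the Euclidean energy-critical equation, Kenig and Merle \cite{KM} proved
it below the ground state and Duyckaerts and Merle \cite{DM} treated the
threshold. In dimension three, the blow-up statements there and in
\cite{MMYZZ} assume radial symmetry or finite variance. Such assumptions were
recently removed for the cubic equation on $\R^3$ by Yang \cite{Yang}, and for
critical regularity $0<s_c\le\frac12$ in \cite{Inter}. The latter paper uses a
slope-constrained projection and logarithmic averaging, and
Section~\ref{sec:virial} uses devices of the same two kinds.
Periodic examples of blow-up were given by Kavian \cite{Kavian}.

For Theorem~\ref{thm:main} we apply the Euclidean thresholds only to the part
of a sequence that is lost in the weak limit. The limit keeps all the mass, and
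its energy exceeds $e-G/3$ because a well is less than one bubble deep.
This depth estimate is the test-function computation of Tarantello \cite{Tar};
for versions with prescribed mass see \cite{JL,WW,PVY}.
Equation \eqref{eq:cstar} says that the regular part of a Green function
vanishes at its pole, a condition familiar from Druet \cite{Druet}.

For Theorem~\ref{thm:sharp} we need a substitute for the virial weight $|x|^2$.
We build it from the two-dimensional marginals of $|u|^2$ by a
Monge--Amp\`ere obstacle problem. Its gradient is a Lipschitz field with unit
divergence on a small set, as in Alberti, Cs\"ornyei and Preiss \cite{ACP}.
Monge--Amp\`ere potentials were used to test conservation laws by Serre
\cite{Serre}. The Hessian of our weight is anisotropic, and we handle this with
a directional Sobolev inequality, as in \cite{SZ}.

Section~\ref{sec:var} describes the sublevel sets, and
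Section~\ref{sec:gwp} proves Theorem~\ref{thm:main}.
Section~\ref{sec:near} studies the energy near a concentrated ground state,
Section~\ref{sec:virial} constructs the virial functional, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:sharp} and the corollary.

\paragraph{Notation.}
We put $\langle f,g\rangle=\re\int f\bar g$, so that
$E_c'(f)=-\Delta f+cf-|f|^4f$. Critical points of $E$ on $\Sm$ are smooth by
elliptic regularity and generate standing waves. We write
$\nn(f)=\sqrt m f/\|f\|_2$ and $\phi_\lambda=\lambda^{-1/2}\phi(\cdot/\lambda)$.
Functions on $\R^3$ are placed on $\T^3$ by restriction to $[-\pi,\pi]^3$.
For real $w$, the operator $\Lambda_w=\nabla w\cdot\nabla+\frac12\Delta w$ is
skew-symmetric, and for smooth $w$ and $f$,
\begin{equation}\label{eq:virial}
 \langle E'(f),\Lambda_wf\rangle
 =\int D^2w\,\nabla f\cdot\nabla\bar f-\tfrac14\Delta^2w\,|f|^2-\tfrac13\Delta w\,|f|^6 .
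\end{equation}
Finally, $D(f)=(\|\nabla f\|_2^2-\|\nabla|f|\|_2^2)^{1/2}$.

\section{Variational structure}\label{sec:var}

Fix $m$ and $e$, and write $\Sigma=\Sigma(m,e)$. Suppose that
$h_n\rightharpoonup0$ in $H^1$, $\|\nabla h_n\|_2^2\to a$ and $\|h_n\|_6^6\to b$.
Then $h_n\to0$ in $L^p$ for $p<6$, and $b\le G^{-2}a^3$ by \eqref{eq:sobolev}.
All mixed terms in the polynomials $M(g+sh_n)$ and $E(g+sh_n)$ tend to zero. Hence
\begin{equation}\label{eq:split}
 E(\nn(g+sh_n))\to E(g)+p(s),\qquad p(s)=\tfrac a2s^2-\tfrac b6s^6,
\end{equation}
in $C^2_{\rm loc}(\R)$, uniformly for $g$ in compact subsets of $\Sm$.

\begin{lemma}[Depth of a well]\label{lem:depth}
The set $\{g\in\Sm:E(g)\le e-G/3\}$ lies in a single component $\cB$ of
$\Sigma$, and $\cB$ is unbounded.
\end{lemma}

\begin{proof}
Let $g_0,g_1\in\Sm$ have energy less than $e-G/3$, and join them by a path
$g_t$ in $\Sm$. Apply \eqref{eq:split} to $W_\lambda$ as $\lambda\to0$.
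Here $a=b=G$, so $p\le G/3$. Choose $s_1$ with $\max_tE(g_t)+p(s_1)<e$.
For small $\lambda$, the paths $\nn(g_i+sW_\lambda)$, $0\le s\le s_1$, $i=0,1$,
and $\nn(g_t+s_1W_\lambda)$ lie in $\Sigma$. Thus $\{E<e-G/3\}$ lies in one
component $\cB$, which is unbounded because $\inf_{\Sm}E=-\infty$.

Let $E(g)=e-G/3$. If $g$ is not a critical point on $\Sm$, it is a limit of
points of lower energy, so $g\in\cB$. Otherwise $g$ is smooth,
$E_\omega'(g)=0$ for some $\omega$, and we may assume $g(0)>0$.
For $0\le s\le2$ we have $\nn(g+sW_\lambda)=\theta g+tW_\lambda$ with
$\theta=1+O(\sqrt\lambda)$ and $t=\theta s$. The quantities
\[
 E_\omega(\theta g)-E_\omega(g),\qquad
 \langle E_\omega'(\theta g),W_\lambda\rangle,\qquad
 \int(W_\lambda^2+W_\lambda^4)
\]
are $O(\lambda)$, as are $\|\nabla W_\lambda\|_2^2-G$ and $\|W_\lambda\|_6^6-G$. Therefore
\[
 E(\nn(g+sW_\lambda))=E(g)+G\Big(\frac{t^2}2-\frac{t^6}6\Big)
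 -\theta t^5\langle W_\lambda^5,g\rangle+O(\lambda).
\]
Since $\langle W_\lambda^5,g\rangle\gtrsim\sqrt\lambda$, this is less than $e$
for small $\lambda$. At $s=2$ it is less than $e-G/3$.
\end{proof}

\begin{lemma}\label{lem:bounded}
The set $\cW=\Sigma\setminus\cB$ is bounded in $H^1$.
\end{lemma}

\begin{proof}
Suppose $f_n\in\cW$ and $a_n=\|\nabla f_n\|_2^2\to\infty$.
By Lemma~\ref{lem:depth}, $E(f_n)$ is bounded, so $\|f_n\|_6^6=3a_n+O(1)$.
To reach a contradiction, it suffices to find paths in $\Sm$ from $f_n$ along
which $E$ decreases by an unbounded amount. Let $\mu$ and $\nu$ be
subsequential weak limits of the probability densities $|f_n|^2/m$ and
$|f_n|^6/\|f_n\|_6^6$.

Suppose first that some smooth real $\phi$ with $|\phi|\le\frac14$ has
$\int\phi\,d\mu=0$ and $\int\phi^2d\nu>0$.
Set $\phi_n=\phi-m^{-1}\int\phi|f_n|^2$. For $|s|\le1$ the functions
$\sqrt{1+s\phi_n}f_n$ lie in $\Sm$, and
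\[
 \partial_s^2E(\sqrt{1+s\phi_n}f_n)=O(1)-\int\phi_n^2(1+s\phi_n)|f_n|^6\le-c_1a_n
\]
with $c_1>0$. One of the two directions in $s$ gives the required path.

If there is no such $\phi$, then $\mu=\nu$ is a point mass, say at $0$.
Let $\Phi_s$ be the flow of $\nabla w$, where $w=-\sum_j\cos x_j$, and set
$f_{n,s}=(\det D\Phi_s)^{1/2}f_n\circ\Phi_s\in\Sm$.
Then $\partial_sf_{n,s}=\Lambda_wf_{n,s}$. Since $D^2w\le1$ with equality at $0$,
\eqref{eq:virial} gives
$\partial_sE(f_{n,s})\le(\e^{2s}-3\e^{6s}+o(1))a_n\le-a_n$ for $0\le s\le1$.
\end{proof}

\begin{lemma}[The concentrating part]\label{lem:defect}
Let $f_n\in\overline\cW$ and $f_n\rightharpoonup g$, and let $a,b$ be the limits
associated with $h_n=f_n-g$. Then $b\le a<G$ and $\frac a2-\frac b6<\frac G3$.
If $a>0$, then $g\in\cW$.
\end{lemma}

\begin{proof}
We may assume $f_n\in\cW$ and $a>0$. Note that $g\in\Sm$.
Put $\cE_n(s)=E(\nn(g+sh_n))$, so that $\cE_n(1)<e$ and $E(g)+p(1)\le e$.

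If $b\ge a$, then $p''<0$ on $[1,\infty)$, and we claim that $\cE_n'(1)>0$ for
large $n$. Otherwise, by \eqref{eq:split}, $\cE_n$ would decrease from $s=1$ to a
value below $e-G/3$, giving $f_n\in\cB$. The claim implies $a-b=p'(1)\ge0$.
So $b\le a$ in all cases.

There is now $\tau>0$ such that $\cE_n$ increases on $[1-\tau,1]$ for large $n$.
This follows from $p'(1)>0$ if $b<a$, and from the claim and concavity if $b=a$.
On $[0,1-\tau]$ we have $\cE_n\le E(g)+p(1-\tau)+o(1)<e$.
Hence $g$ lies in the component of $f_n$. Lemma~\ref{lem:depth} gives
$E(g)>e-G/3$, and so $a/3\le p(1)<G/3$.
\end{proof}

\begin{lemma}[Range of masses]\label{lem:mass}
If $m<4\pi^3$, then $\gamma(m)>E(\kappa_m)$. If $m\ge4\pi^3$, then $\cW$ is empty.
\end{lemma}

\begin{proof}
The condition $m<4\pi^3$ means $4\kappa_m^4<1$. Up to a phase, each $f\in\Sm$ is the
sum of a nonnegative constant and a function $h$ of mean zero. For small $h$,
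\[
 E(f)-E(\kappa_m)=\tfrac12\|\nabla h\|_2^2-2\kappa_m^4\|\re h\|_2^2+O(\|\nabla h\|_2^3).
\]
The first assertion follows from $\|h\|_2\le\|\nabla h\|_2$.

Suppose $\cW\ne\emptyset$. For a minimizing sequence of $E$ on $\cW$,
Lemma~\ref{lem:defect} forces $a=0$. So $E$ has a local minimizer $g$ on $\Sm$.
Then $E_\omega'(g)=0$ for some $\omega$, and $E_\omega''(g)\ge0$ on the real
hyperplane $g^\perp$. The form of the complex-linear operator $-\Delta+\omega-|g|^4$
dominates $E_\omega''(g)$. It is nonnegative, because a negative direction would
give a negative real plane. Hence $g$ is its ground state, and we may take $g>0$. Dividing the
equation by $g$ and averaging gives
\[
 \omega=\avg_{\T^3}(g^4+|\nabla\log g|^2)\ge\kappa_m^4,
\]
with equality only if $g=\kappa_m$.

The real and imaginary parts of $\e^{\ii x_j}(g-2\ii\partial_jg)$ lie in $g^\perp$.
Since $\partial_jg$ is in the kernel of $E_\omega''(g)$, the values of this form
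on the two functions add up to $m-4\|g\|_6^6+12\|\partial_jg\|_2^2$.
The sum over $j$ is $3m(1-4\omega)$, so $\omega\le\frac14$.
Thus $m\le4\pi^3$, and equality requires $g=\kappa_m$. But for $m=4\pi^3$,
\[
 E\big(\kappa_m(1+s\cos x_1+\tfrac13s^2\cos2x_1)^{1/2}\big)
 =E(\kappa_m)-\tfrac{m}{192}s^4+O(s^5),
\]
so the constant is not a local minimizer.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:gwp}

\subsection{Local theory}

Let $X^1(J)\subset L^\infty(J;H^1)$ and $N(J)$ be the solution and forcing spaces
of \cite{HTT,IP}, and let $F(u)=-|u|^4u$. By \cite[Theorem 1.1]{HTT} and
\cite[Section 3]{IP}, each $H^1$ datum has a unique maximal solution, which
conserves $M$ and $E$ and is smooth if the datum is smooth. If data converge in
$H^1$, then on each compact interval $J$ in the lifespan of the limit the
solutions eventually exist and converge in $X^1(J)$. For $|J|\le1$,
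\begin{equation}\label{eq:quintic}
 \Big\|\prod_{k=1}^5\widetilde u_k\Big\|_{N(J)}\lesssim\prod_{k=1}^5\|u_k\|_{X^1(J)},
 \qquad \|h\|_{N(J)}\lesssim\|h\|_{L^1(J;H^1)},
\end{equation}
where $\widetilde u_k\in\{u_k,\bar u_k\}$. The stability theorem
\cite[Proposition 3.4]{IP} states the following. Suppose $0\in J$,
$\|\widetilde u\|_{X^1(J)}\le C_1$, and
$\|(\ii\partial_t+\Delta)\widetilde u-F(\widetilde u)\|_{N(J)}$ is small depending
on $C_1$. Then the solution with datum $\widetilde u(0)$ exists on $J$ and has
$X^1$ norm at most $C(C_1)$.

For $p>\frac{10}3$, the Littlewood--Paley pieces satisfy
$\|P_Nu\|_{L^p(J\times\T^3)}\lesssim N^{1/2-5/p}\|u\|_{X^1(J)}$ \cite{KV}.
Taking $p=\frac72$ and using Bernstein's inequality, we get
\begin{equation}\label{eq:Linf}
 \|u\|_{L^{7/2}(J;L^\infty)}\lesssim\sum_NN^{-1/14}\|u\|_{X^1(J)}\lesssim\|u\|_{X^1(J)}.
\end{equation}

\subsection{A uniform existence time}

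\begin{proposition}\label{prop:short}
There are $\tau,C>0$ such that every datum in $\overline{\cW(m,e)}$ has a
solution on $[-\tau,\tau]$ with $X^1$ norm at most $C$.
\end{proposition}

\begin{proof}
Suppose that $f_n$ violates the assertion with $\tau=1/n$ and $C=n$, and put
$J_n=[-1/n,1/n]$. After passing to a subsequence, write $f_n=g+h_n$ as in
Lemma~\ref{lem:defect}. Since $M(h_n)\to0$, Theorem~\ref{thm:CW} applies to $h_n$
with a fixed $E_0$. The resulting solutions $z_n$ are bounded in $X^1([-1,1])$.
Let $v$ be the local solution with datum $g$.

The difference $F(v+z_n)-F(v)-F(z_n)$ is a sum of products of five factors, at
least one of which is $v$ or $\bar v$. Replace that factor by its projection to
frequencies at most $N$. By \eqref{eq:quintic}, the error in $N(J_n)$ is
$O(\|P_{>N}v\|_{X^1})$, which tends to zero as $N\to\infty$, uniformly in $n$.
In the remaining product, place $P_{\le N}v$ in $L^\infty_tW^{1,\infty}_x$, one
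factor in $L^\infty_tH^1_x$, and three in $L^{7/2}_tL^\infty_x$.
By \eqref{eq:Linf}, its $L^1(J_n;H^1)$ norm is $O_N(|J_n|^{1/7})$.
Thus the equation error of $v+z_n$ tends to zero in $N(J_n)$. Since
$v(0)+z_n(0)=f_n$, stability gives a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
The set $\cW(m,e)$ is invariant, and so is its closure by continuous dependence.
Iterating Proposition~\ref{prop:short} proves (ii). Part (iii) is
Lemma~\ref{lem:mass}.

By Lemmas~\ref{lem:depth} and \ref{lem:bounded}, only the blow-up example in (i)
remains, and for this we follow \cite{Kavian}.
Let $\mathcal Q=(0,\pi)^3$, with center $x_*$. By concentrating a bump in $\mathcal Q$ at fixed
mass, we find a smooth $u_0\in\Sm$, odd in each variable, with
$E(u_0)<\min(0,e-G/3)$. Then $u_0\in\cB(m,e)$, the solution vanishes on
$\partial\mathcal Q$, and
\[
 \frac{d^2}{dt^2}\int_{\mathcal Q}|x-x_*|^2|u|^2
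 =8\int_{\mathcal Q}(|\nabla u|^2-|u|^6)-2\pi\int_{\partial\mathcal Q}|\nabla u|^2\le2E(u_0)<0.
\]
Hence the lifespan is finite.
\end{proof}

\section{The energy near the ground state}\label{sec:near}

In this section all objects are sequences along which the mass $m$ tends to
zero. We suppress the index and pass to subsequences freely.
We write $E_*=E_{c_*}$ and $A_*=A_{c_*}$, and $\|\cdot\|$ is the $H^1(\T^3)$ norm.

Given scales $\lambda\to0$, we write $f\wk\phi$ if $f$ is bounded in $H^1(\T^3)$
and $\lambda^{1/2}f(\lambda\,\cdot)\to\phi$ in distributions.
Then $\phi\in\dot H^1(\R^3)$. We write $f\Rightarrow\phi$ if, in addition,
$\|f\|\to\|\nabla\phi\|_2$. In that case
$\|f-\zeta_\lambda\|\to\|\nabla(\phi-\zeta)\|_2$ for all $\zeta\in C_c^\infty(\R^3)$.

\subsection{Expansion around a bubble}

\begin{lemma}\label{lem:bubble}
Let $f\in\Sm$, $\limsup E(f)\le G/3$ and $\|\nabla f\|_2^2\to a\in[G,\infty)$.
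After translations, there are scales for which $f\wk\phi$, where
$\|\nabla\phi\|_2^2\ge G$ and $E(\phi)\le G/3$. If $a=G$, then after phase
rotations we can arrange $f\Rightarrow W$.
\end{lemma}

\begin{proof}
Choose a fundamental cube whose boundary is null for the weak limit of
$|\nabla f|^2dx$. As $\|f\|_2\to0$, we can cut $f$ off inside this cube with an error
$o(1)$ in $H^1$. G\'erard's decomposition \cite{Gerard} gives profiles $\phi^j$, each
a weak limit of translated dilates of $f$, such that
\[
 \sum_j\|\nabla\phi^j\|_2^2\le a,\qquad
 \sum_j\|\phi^j\|_6^6=\lim\|f\|_6^6\ge3a-2G\ge a.
\]
Their scales tend to zero because $m\to0$. By the Sobolev inequality, some
profile has $\|\nabla\phi^j\|_2^2\ge G$, and every profile with smaller gradient
has nonnegative energy. Since $\sum_jE(\phi^j)\le G/3$, the first assertion
follows. If $a=G$, then $\phi$ is a Sobolev extremal with $\|\nabla\phi\|_2^2=G$.
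\end{proof}

Let $\mathcal G$ be the Green function of $-\Delta+c_*$ on $\T^3$. Then
\[
 4\pi\mathcal G(x)=\sum_{k\in\Z^3}\frac{\e^{-\sqrt{c_*}|x+2\pi k|}}{|x+2\pi k|}
 =\frac1{|x|}+\mathfrak h(x),
\]
where $\mathfrak h$ is Lipschitz on $[-\pi-1,\pi+1]^3$, and $\mathfrak h(0)=0$ by
\eqref{eq:cstar}. Define $U=U_\lambda=\mathcal G*W_\lambda^5>0$.
On $\R^3$ we have $W_\lambda=(4\pi|x|)^{-1}*W_\lambda^5$ and
$\int W_\lambda^5=4\pi\sqrt{3\lambda}$. In both convolutions, the part of
$W_\lambda^5$ outside the unit ball contributes $O(\lambda^{5/2})$ in $W^{1,\infty}$.
Hence $\lambda^{-1/2}(U-W_\lambda)$ is bounded in $W^{1,\infty}$ and converges
uniformly to $\sqrt3\,\mathfrak h$. In particular
$\int W_\lambda^5(U-W_\lambda)=o(\lambda)$. Using $A_*(U)=\int W_\lambda^5U$ and
$|E_*'(U)|=|W_\lambda^5-U^5|\lesssim\sqrt\lambda\,W_\lambda^4$, we obtain
$U\Rightarrow W$ and
\begin{equation}\label{eq:U}
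\begin{gathered}
 A_*(U)=G+o(\lambda),\qquad\|U\|_6^6=G+o(\lambda),\qquad
 \|E_*'(U)\|_{6/5}\lesssim\lambda,\\
 \||x|\nabla U\|_6\lesssim1,\qquad
 \lambda^{-1/2}U\to4\pi\sqrt3\,\mathcal G\ \text{ in }L^2.
\end{gathered}
\end{equation}

Let $Q(\xi)=\int|\nabla\xi|^2-5W^4(\re\xi)^2-W^4(\im\xi)^2$ be the Hessian of the
Euclidean energy at $W$. Put
\[
 (\zeta_0,\dots,\zeta_5)=(W,\ \ii W,\ \partial_1W,\ \partial_2W,\ \partial_3W,\
 \tfrac12W+x\cdot\nabla W),\qquad \ell_j=\langle W^4\zeta_j,\cdot\,\rangle .
\]
The problem $-\Delta\zeta=\nu W^4\zeta$ has discrete spectrum. Its first two
eigenvalues are $1$ and $5$, with real eigenspaces spanned by $\zeta_0$ and by
$\zeta_2,\dots,\zeta_5$ \cite{BE}. Consequently $\ell_j(\zeta_k)=0$ for $j\ne k$,
the functions $\zeta_1,\dots,\zeta_5$ lie in the kernel of $Q$,
$Q(W,\cdot)=-4\ell_0$, and $Q$ is coercive on $\bigcap_j\ker\ell_j$.

Fix a smooth cutoff $\chi$ equal to one near $0$ and supported in $|x|<2$.
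Set $\psi_j=\chi W_\lambda^4(\zeta_j)_\lambda$ and $Q_\lambda=E_*''(U)$.
If $h\wk\xi$, then $Q_\lambda(h)=Q(\xi)+A_*(h)-\|\nabla\xi\|_2^2+o(1)$.
This gives $Q(\xi)\le\liminf Q_\lambda(h)$ and, arguing by contradiction,
\begin{equation}\label{eq:coercive}
 Q_\lambda(h)\ge C^{-1}\|h\|^2-C\sum_{j=0}^5\langle\psi_j,h\rangle^2
 \qquad\text{for all $h\in H^1$ and small }\lambda.
\end{equation}

Let $f\in\Sm$ with $f\Rightarrow W$. After changing the phase and $\log\lambda$ by
$o(1)$ and the center by $o(\lambda)$, we may assume
\begin{equation}\label{eq:mod}
 f=U+h,\qquad\langle\psi_j,h\rangle=0\quad(1\le j\le5),\qquad
 \alpha:=\langle\psi_0,h\rangle .
\end{equation}
Indeed, as functions of these five parameters, the five pairings converge
locally uniformly to a map with a nondegenerate zero at the origin, and degree
theory applies. By \eqref{eq:U} we have $\lambda\lesssim m+\|h\|^2$, and
Taylor's formula gives
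\begin{equation}\label{eq:expand}
\begin{aligned}
 \|\nabla f\|_2^2&=G+2\alpha+O(m+\|h\|^2),\\
 E_*(f)&=\tfrac G3+\tfrac12Q_\lambda(h)+o(m+\|h\|^2).
\end{aligned}
\end{equation}
If $E_*(f)\le G/3+o(m)$, it follows from \eqref{eq:coercive} that
\begin{equation}\label{eq:alpha}
 \|h\|^2\lesssim\alpha^2+o(m),\qquad\|\nabla f\|_2^2-G=(2+o(1))\alpha+O(m).
\end{equation}
Together with Lemma~\ref{lem:bubble}, these estimates show that every sequence
$f\in\Sm$ with $\|\nabla f\|_2^2\to G$ satisfies
\begin{equation}\label{eq:barrier}
 E_*(f)\ge\tfrac G3-C(\|\nabla f\|_2^2-G)^2-o(m).
\end{equation}

\subsection{The mountain-pass level}

\begin{proposition}\label{prop:gamma}
The expansion \eqref{eq:gamma} holds, and $c_*<c_0$.
\end{proposition}

\begin{proof}
An unbounded connected set containing $\kappa_m$ meets $\{\|\nabla f\|_2^2=G\}$.
So \eqref{eq:barrier} gives the lower bound.

Any $f\in\Sm$ with $\|\nabla f\|_2^2\le G/2$ is joined to $\kappa_m$ within
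$\{E\le G/4\}$: shrink its mean-free part while increasing the modulus of its
mean, and then rotate the phase. Now consider the path
$\nn(U_\lambda)=sU_\lambda$ for $m/C\le\lambda\le Cm$. If $C$ is large, $s$ is at
most $\frac12$ at one end and at least $2$ at the other. By \eqref{eq:U},
$E_*(sU_\lambda)=G(s^2/2-s^6/6)+o(m)$. With Lemma~\ref{lem:depth}, this gives
the upper bound.

Finally, summing over $|k|_\infty=n$, we find
\[
 \sum_{k\ne0}\frac{10^{-|k|}}{|k|}\le\frac6{10}+\frac{20}{\sqrt2}10^{-\sqrt2}
 +\sum_{n\ge2}25n10^{-n}<1.8<\log10 .
\]
Hence $2\pi\sqrt{c_*}<\log10<G^{1/3}\le2\pi\sqrt{c_0}$.
\end{proof}

Let $\cW_m^0$ be the component of $\kappa_m$ in $\Sigma_m$. It differs from
$\cB_m$, since every path in $\Sigma_m$ lies in a lower sublevel set.

Suppose $f\in\Sm$ and $f\Rightarrow W$. Since $W\notin L^2$, we have
$m/\lambda^2\to\infty$. A diagonal choice of compactly supported approximations
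therefore gives $Z_j\Rightarrow\zeta_j$ with $M(Z_j)=o(m)$.
For any $g\Rightarrow W$ with $M(g)/m\to1$,
\begin{equation}\label{eq:path}
 \cE_g(s):=E(\nn(g+sZ_0))\to G\Big(\frac{(1+s)^2}2-\frac{(1+s)^6}6\Big)
 \quad\text{in }C^2([-\tfrac12,1]).
\end{equation}
Thus $\cE_g$ increases up to a point $s=o(1)$ and then decreases. The path
begins in $\cW_m^0$ and ends in $\cB_m$, so
\begin{equation}\label{eq:ridge}
 \max\cE_g\ge\gamma(m).
\end{equation}

The error $o(m)$ in \eqref{eq:expand} is too large to reach the exact level
$\gamma(m)$. When necessary, the next lemma replaces $U$ by a constrained minimizer.

\begin{lemma}\label{lem:neck}
Let $f\in\Sigma_m$ with $\|\nabla f\|_2^2\to G$, normalized as in \eqref{eq:mod}.
There are sequences $0<\eps\to0$ and $\omega\to c_*$, real functions $v\in H^2$
with $v\Rightarrow W$, and fixed $\mu\in\R$ and $\xi\in\dot H^1(\R^3)$ such that:
\begin{enumerate}[label=(\alph*)]
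\item $(f-v)/\eps\wk\xi+\frac\mu4W$, with $Q(\xi)\le0$ and $\ell_0(\xi)\ne0$.
\item Either $v=U$, $\omega=c_*$, $\mu=0$ and $\lambda=o(\eps)$, or
$E_\omega'(v)=\eps\sum_j\mu_j\psi_j$ with
$(\mu_0,\dots,\mu_5)\to(\mu,0,\dots,0)$.
\item $(\gamma(m)-E(f))^{1/2}+D(f)+\|E_\omega'(f)\|_{H^{-1}}\lesssim\eps$.
\item $\eps^{-1}\langle E_\omega'(f),Z\rangle\to-4\ell_0(\xi)$ whenever
$Z\Rightarrow W$. Eventually $f\in\cB_m$ if $\ell_0(\xi)>0$, and
$f\in\cW_m^0$ if $\ell_0(\xi)<0$.
\end{enumerate}
If $|\|\nabla f\|_2^2-G|\gtrsim\sqrt m$, then $\ell_0(\xi)$ has the sign of
$\|\nabla f\|_2^2-G$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, the estimates \eqref{eq:alpha} apply.

\emph{Case 1: $\alpha^2\gtrsim m$.}
Take $v=U$, $\omega=c_*$, $\mu=0$ and $\eps=|\alpha|$. Then $\|h\|\lesssim\eps$ and
$\lambda\lesssim\eps^2$. Let $h/\eps\wk\xi$. By \eqref{eq:expand} and
\eqref{eq:gamma}, $Q(\xi)\le0$ and $\gamma(m)-E(f)\lesssim\eps^2$.
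Also $\ell_0(\xi)=\operatorname{sign}\alpha$, which gives the last assertion of the lemma.

\emph{Case 2: $\alpha^2=o(m)$.}
Now $\|h\|^2=o(m)$ and $\lambda\sim m$. Minimize $E$ on the weakly compact set
\[
 \mathcal A=\{g\in\Sm:\langle\psi_j,g-f\rangle=0\ (0\le j\le5),\ \|g-U\|^2\le m\}.
\]
A minimizer $v$ exists by \eqref{eq:split}, since $p(1)\ge0$ when $a\le G$.
Applying \eqref{eq:alpha} to $v$ gives $\|v-U\|^2=o(m)$, so the last constraint
is inactive. The other constraints are independent because $v$ does not vanish
identically outside $\operatorname{supp}\chi$. Hence
$E_\omega'(v)=\sum_j\beta_j\psi_j$ for some $\omega$ and $\beta_j$.
By \eqref{eq:U}, $\|E_*'(v)\|_{H^{-1}}=o(\sqrt m)$. Testing with a fixed
nonnegative bump supported away from $\operatorname{supp}\chi$ gives
$(\omega-c_*)\sqrt m=o(\sqrt m)$. So $\omega\to c_*$, and then $\beta_j\to0$.
For $g\in\Sm$ with $\|g-v\|\to0$ we therefore have
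\begin{equation}\label{eq:taylor}
 E(g)-E(v)=\sum_j\beta_j\langle\psi_j,g-v\rangle+\tfrac12Q_\lambda(g-v)+o(\|g-v\|^2).
\end{equation}
By \eqref{eq:coercive}, $E(g)-E(v)\gtrsim\|g-v\|^2$ on $\mathcal A$. Since
$\bar v\in\mathcal A$, the function $v$ is real.

Set $\eps=|\beta|+(\gamma(m)-E(v))^{1/2}$ and $\mu_j=\beta_j/\eps$. Then
$\|f-v\|\lesssim\eps$ and $\gamma(m)-E(f)\le\eps^2$.
Let $\mu_j\to\bar\mu_j$ and $(\gamma(m)-E(v))/\eps^2\to\theta$, so that
$|\bar\mu|+\sqrt\theta=1$. Fix $t\in\R^5$ and put $g=v+\eps\sum_{j\ge1}t_jZ_j$.
Let $s=o(1)$ maximize $\cE_g$. As $M(Z_j)=o(m)$,
\[
 \nn(g+sZ_0)-v=sZ_0+\eps\sum_{j\ge1}t_jZ_j+o(\eps+|s|)\quad\text{in }H^1 .
\]
Thus \eqref{eq:ridge} and \eqref{eq:taylor} give
\[
 \gamma(m)-E(v)\le\eps^2\sum_{j\ge1}\bar\mu_jt_j\ell_j(\zeta_j)
 +G\bar\mu_0\eps s-2Gs^2+o(\eps^2+s^2).
\]
Maximizing in $s$, we get
$0\le\theta\le\sum_{j\ge1}\bar\mu_jt_j\ell_j(\zeta_j)+G\bar\mu_0^2/8$.
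Since $t$ is arbitrary, $\bar\mu_j=0$ for $j\ge1$. Hence $\mu:=\bar\mu_0\ne0$ and
$\theta\le G\mu^2/8$.
Let $(f-v)/\eps\wk\xi_0$. Then $\ell_0(\xi_0)=0$, and $Q(\xi_0)\le2\theta$ by
\eqref{eq:taylor}. So $\xi=\xi_0-\frac\mu4W$ satisfies
$Q(\xi)=Q(\xi_0)-G\mu^2/4\le0$ and $\ell_0(\xi)=-G\mu/4\ne0$.

\emph{Conclusion in both cases.}
We have $\|E_\omega'(v)\|_{6/5}+\|f-v\|\lesssim\eps$, which bounds $E_\omega'(f)$.
Testing $E_\omega'(v)$ with the negative part $v_-$ gives
$\|v_-\|^2\lesssim\|v_-\|_6^6+\eps\|v_-\|$. Since $\|v_-\|_6\to0$, we get
$\|v_-\|\lesssim\eps$, and hence $\||f|-v\|_6\lesssim\eps$.
Expanding around $v$ and discarding the positive term $\frac12A_\omega(|f|-v)$, we
find $E_\omega(|f|)\ge E_\omega(v)-C\eps^2$. Therefore
$D(f)^2=2E_\omega(f)-2E_\omega(|f|)\lesssim\eps^2$, and (c) is proved.

By (a) and (b), the limit in (d) equals
$\mu G+Q(\xi+\frac\mu4W,W)=-4\ell_0(\xi)$.
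With $Z=Z_0-m^{-1}\langle f,Z_0\rangle f$, this says that
$\cE_f'(0)/\eps\to-4\ell_0(\xi)$. Following the path \eqref{eq:path} downhill
from $s=0$ identifies the component of $f$.
\end{proof}

The sets $\cB_m$ and $\cW_m^0$ are connected, the first is unbounded, and the
second contains $\kappa_m$. Hence Lemma~\ref{lem:neck} implies that, for each
$\tau>0$ and all small $m$,
\begin{equation}\label{eq:sides}
 \|\nabla f\|_2^2>G-\tau\sqrt m\ \text{ on }\cB_m,\qquad
 \|\nabla f\|_2^2<G+\tau\sqrt m\ \text{ on }\cW_m^0 .
\end{equation}

\section{A virial functional adapted to the solution}\label{sec:virial}

\subsection{The weight}

Put $\eta=\frac1{100}$ and $\beta=\eta^2/8$. Functions on $\T^2$ are also
regarded as periodic functions on $\R^2$.

\begin{lemma}\label{lem:weight}
To each continuous $\sigma\ge0$ on $\T^2$ with mean $\bar\sigma\le\eta^2/2$ one can
assign a function $w=w[\sigma]\in W^{2,\infty}(\T^2)$ of mean zero such that:
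\begin{enumerate}[label=(\roman*)]
\item $-\eta\le D^2w\le1+\eta$;
\item $\Delta w=1$ on each open disc $B$ of radius at most $1$ with $\avg_B\sigma>10$;
\item $\int(w_1-w_2)(\sigma_1-\sigma_2)\le-\beta\|\nabla(w_1-w_2)\|_2^2$, where $w_i=w[\sigma_i]$.
\end{enumerate}
The assignment commutes with translations.
\end{lemma}

\begin{proof}
Write $H_w=\eta\,\mathrm{Id}+D^2w$ and
$\widetilde\sigma=\sigma-\bar\sigma+\eta^2\ge\sigma+\eta^2/2$.
Let $\mathcal K=\{w:H_w\ge0,\ \Delta w\le1\}$. Modulo constants, this convex set
is weak-$*$ compact in $W^{2,\infty}$. Its elements satisfy (i), $\tr H_w\le2$ and
$\det H_w\le1$. Since $\det D^2w$ is weakly continuous, the functional
\[
 \int(\sigma-\bar\sigma)w+\tfrac\eta2|\nabla w|^2-\tfrac13w\det D^2w
\]
has a minimizer $w\in\mathcal K$ of mean zero. It satisfies
\begin{equation}\label{eq:VI}
 \int(w'-w)(\widetilde\sigma-\det H_w)\ge0\qquad(w'\in\mathcal K).
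\end{equation}
Cofactor matrices of Hessians are divergence free, so on $\mathcal K$ we also have
\begin{equation}\label{eq:mono}
 \int(w'-w)(\det H_w-\det H_{w'})
 =\int\cof\Big(\frac{H_w+H_{w'}}2\Big)\nabla(w'-w)\cdot\nabla(w'-w)\ge0 .
\end{equation}

We claim that $H_w\ge\beta$. Let $\phi=w+\frac12(\eta-\beta)|y|^2$, let $\phi^{**}$
be its convex envelope on $\R^2$, and set $w'=w+\phi^{**}-\phi$.
Then $w'$ is periodic and $w'\le w$. We have
$\phi^{**}(y)=\min\sum_it_i\phi(y+y_i)$, taken over convex combinations with
$\sum_it_iy_i=0$. An infimum preserves an upper bound on the Laplacian (compare
\cite{ALL}), so $w'\in\mathcal K$. Where $w'<w$, the envelope is affine on a
segment through the point. Hence almost everywhere on that set $\beta$ is an eigenvalue of
$H_{w'}$, and $\det H_{w'}\le2\beta<\widetilde\sigma$.
Adding \eqref{eq:VI} and \eqref{eq:mono} gives
$\int(w'-w)(\widetilde\sigma-\det H_{w'})\ge0$. So $w'=w$, which is the claim.

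Adding \eqref{eq:VI} for $\sigma_1$ and $\sigma_2$ and using \eqref{eq:mono} now
proves (iii). In particular the minimizer is unique.
The claim also shows that $w+s(w'-w)\in\mathcal K$ for small $s>0$ whenever $w'$
is smooth and $\Delta w'\le1$. By mollification, \eqref{eq:VI} holds for all
continuous $w'$ with $\Delta w'\le1$ in distributions.

Let $B$ be a disc as in (ii), of radius $r$. Let $\Gamma$ be the Dirichlet Green
operator of the doubled disc, with its output extended by zero.
Put $g=1_B(1-\Delta w)\ge0$. Then $w'=w-\Gamma g$ satisfies $\Delta w'\le1$, and so
$\int g\,\Gamma(\widetilde\sigma-\det H_w)\le0$.
The kernel of $\Gamma$ is at least $\frac1{2\pi}\log\frac54$ on $B\times B$, and
$\Gamma1\le r^2$. On $B$ we therefore have
$\Gamma(\widetilde\sigma-\det H_w)\ge(5\log\frac54-1)r^2>0$. Thus $g=0$.
\end{proof}

Let $m$ be small and let $f\in\Sm$ be smooth. Choose one coordinate $z$ and write
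$x=(y,z)\in\T^2\times\T$. For $\delta$ in
$\mathcal D=2^{\Z}\cap[m^{3/4},m^{1/2}]$, set
\[
 \rho(y)=\int|f(y,z)|^2dz,\qquad w=w[\rho/\delta].
\]
Let $\Omega$ be the union of the discs in Lemma~\ref{lem:weight}(ii). It is not
all of $\T^2$, since $\int\Delta w=0$. Put $d(y)=\dist(y,\Omega^c)$.
Using $m\le\delta$ for large radii, we have
\begin{equation}\label{eq:density}
 \rho\le10\delta\ \text{ on }\Omega^c,\qquad
 \int_{B(y,r)}\rho\lesssim\delta r^2\quad\text{for }r\ge d(y).
\end{equation}
If $|y-y'|<d(y)/2$, then $d(y')\sim d(y)$ and $|y-y'|<d(y')$. Fubini's theorem
and \eqref{eq:density} thus give
\begin{equation}\label{eq:whitney}
 \int_\Omega\rho(y)\avg_{B(y,d(y)/2)}g\;dy\lesssim\delta\int_{\T^2}g\qquad(g\ge0).
\end{equation}

\subsection{The virial operator}

The weight is too rough for the term $\Delta^2w$ in \eqref{eq:virial}, so we
remove a paraproduct from $\Lambda_w$. All multipliers below act in $y$ only,
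and $N\ge1$ is dyadic.

Let $\Pi_N$ have symbol $\widehat\vartheta(\xi/N)$. Here $\vartheta\ge0$ is a
radial Schwartz function of integral one whose Fourier transform is supported
in the unit disc. Let $S_N$ have symbol $\varphi(\xi/LN)$, where $L$ is a large
constant. Here $0\le\varphi\le1$ is radial, equals $1$ on $|\xi|\le1$ and $0$ on
$|\xi|\ge2$, and both $\varphi$ and $\sqrt{1-\varphi^2}$ are smooth. Define
\[
 w_N=(\Pi_N-\Pi_{N/2})w,\qquad R_w=\sum_NS_N\Lambda_{w_N}S_N,\qquad
 T_w=\Lambda_w-R_w .
\]
These operators are skew-symmetric and preserve real functions.

We can write $w_N=N^{-2}\Psi_N*\Delta w$, where $\Psi_N=N^2\Psi(N\cdot)$ and $\Psi$ is
Schwartz. Since $\Delta w$ is constant on $\Omega$, we get
$|\nabla^jw_N|\lesssim_kN^{j-2}(1+Nd)^{-k}$ for $j=1,2$ and every $k$.
Hence the kernel of $S_N\Lambda_{w_N}S_N$ on $\R^2$ satisfies
\begin{equation}\label{eq:kernel}
 |\nabla^j\mathsf k_N(y,y')|\lesssim_L
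 N^{2+j}\big(1+Nd(y)+Nd(y')\big)^{-10}(1+N|y-y'|)^{-10}
\end{equation}
for $j=0,1$. The partial sums of $R_w$ therefore have antisymmetric
Calder\'on--Zygmund kernels, and they map $1$ to the bounded functions
$\frac12\Pi_N\Delta w$. By the $T(1)$ theorem \cite{DJ} and periodization, $R_w$ is
bounded on $L^p$ for $1<p<\infty$, with norm depending only on $p$ and $L$.

Let $\bw$, $\bR$ and $T=\Lambda_\bw-\bR$ be obtained from $w$, $R_w$ and $T_w$ by
averaging over $\delta\in\mathcal D$ and summing over the three choices of $z$.
They depend on $f$, and $-2\eta\le D^2\bw\le2+2\eta$. Define
$I(f)=\im\int\bar f\,Tf$, $q(g)=\langle-\Delta g,Tg\rangle$, and
\[
 K_f(g)=\langle E'(g),Tg\rangle
 =q(g)-\tfrac13\int\Delta\bw\,|g|^6+\langle|g|^4g,\bR g\rangle .
\]
Since $T:H^1\to L^2$ is bounded, $|I(f)|\lesssim\sqrt m\|f\|_{H^1}$.

\begin{proposition}\label{prop:virial}
For a suitable absolute constant $L$, the following hold, with $o(1)$ tending to
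zero uniformly as $m\to0$.
\begin{enumerate}[label=(\roman*)]
\item $|q(g)|\le\frac52\|\nabla g\|_2^2$. In particular, $K_f$ extends to a
polynomial on $H^1$ with bounds independent of $f$.
\item $K_f(f)=q(f)-\|f\|_6^6+o(1)(\|f\|_{H^1}^2+\|f\|_6^6)$.
\item For a smooth solution $u$ of mass $m$, the function $I(u(t))$ is locally
Lipschitz, and almost everywhere
\[
 \tfrac d{dt}I(u)\le2K_u(u)+o(1)\|\nabla u\|_2D(u).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) It suffices to consider trigonometric polynomials. Summation by parts gives
\[
 T_w=\sum_N\big(S_{2N}\Lambda_{\Pi_Nw}S_{2N}-S_N\Lambda_{\Pi_Nw}S_N\big).
\]
Let $\widetilde S_N=(S_{2N}^2-S_N^2)^{1/2}$, and let $h$ have spectrum in $|\xi|\le N$.
The operator $S_{2N}hS_{2N}-S_NhS_N$ involves only frequencies $|\xi|\sim LN$.
It differs from $\widetilde S_Nh\widetilde S_N$ by $O(\|h\|_\infty/L)$ on $L^2$,
because each of the three multipliers commutes with $h$ up to
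$O(\|\nabla h\|_\infty/LN)$. Use this in the quadratic part of \eqref{eq:virial},
together with $\|\Delta^2\Pi_Nw\|_\infty\lesssim N^2$. The result is
\[
 \langle-\Delta g,T_wg\rangle=\sum_N\int\Pi_ND^2w\,\nabla_y\widetilde S_Ng\cdot
 \nabla_y\widetilde S_N\bar g+O(L^{-1})\|\nabla_yg\|_2^2 .
\]
As $\vartheta\ge0$ and $\sum_N\widetilde S_N^2\le1$, the absolute value is at most
$(1+\eta+C/L)\|\nabla_yg\|_2^2$. Sum over the three choices of $z$ and fix $L$ large.

(ii) Let $Y=\{\rho>m^{1/4}\}\subset\Omega$. The Gagliardo--Nirenberg inequality in
$z$ gives $\|1_{Y^c}f\|_6^6\lesssim m^{1/2}\|f\|_{H^1}^2$. This controls both
$\int|\Delta w-1||f|^6$ and $\|R_w(1_{Y^c}f)\|_6^6$.

For $y\in\Omega$ and $y',y''\in B(y,d(y)/2)$, summing \eqref{eq:kernel} gives
$|\nabla R_wg(y'')|\lesssim d(y)^{-1}\mathcal Mg(y')$, where $\mathcal M$ is the
Hardy--Littlewood maximal operator. Hence
$|R_wg(y)|\le|R_wg(y')|+C\mathcal Mg(y')$. Averaging in $y'$ and using
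\eqref{eq:whitney}, we obtain
\[
 \int_Y|R_wg|^{6/5}\le m^{-1/4}\int_\Omega\rho|R_wg|^{6/5}\lesssim m^{1/4}\int|g|^{6/5}.
\]
By duality, $\|R_w(1_Yf)\|_6=o(1)\|f\|_6$. This proves (ii).

(iii) By Lemma~\ref{lem:weight}(iii), each weight $w(t)$ is locally Lipschitz with
values in $H^1(\T^2)$. The form $\im\int\bar g\,T_wg$ is linear in $w$, and it is
continuous in $(w,g)\in H^1\times H^4$. So, for almost every $t$,
\[
 \frac d{dt}\im\int\bar u\,T_wu=2\langle E'(u),T_wu\rangle+J_1+J_2,
\]
where $\dot w=\partial_tw$ and
\[
 J_1=\int\nabla\dot w\cdot\im(\bar u\nabla_yu),\qquad
 J_2=\sum_N\int\dot w_N\im(S_N\bar u\,\Delta_yS_Nu).
\]
Compact subsets of $\Omega(t)$ stay in $\Omega(s)$ for $s$ near $t$. Hence $\dot w$ is
harmonic in $\Omega$. The mean value inequality, \eqref{eq:density} and
\eqref{eq:whitney} give $\int\rho|\nabla\dot w|^2\lesssim\delta\|\nabla\dot w\|_2^2$.
By the continuity equation, $J_1=\frac12\int\dot w\,\partial_t\rho$. Thus
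Lemma~\ref{lem:weight}(iii) and the Cauchy--Schwarz inequality yield
\[
 \tfrac12\beta\delta\|\nabla\dot w\|_2^2\le-J_1\lesssim\sqrt\delta\,\|\nabla\dot w\|_2D(u).
\]
Consequently
\begin{equation}\label{eq:J1}
 J_1\le0,\qquad\sqrt\delta\,\|\nabla\dot w\|_2\lesssim D(u).
\end{equation}

To estimate $J_2$, split $\Psi=\sum_{j\ge0}\Psi^j$, where $\Psi^j$ is supported in
$|y|<2^j$ and has Schwartz seminorms decaying rapidly in $j$. The function
$N^{-1}\Psi^j_N*\Delta\dot w$ vanishes where $Nd\ge2^j$. By Plancherel's theorem,
$\sum_N\|N^{-1}\Psi_N^j*\Delta\dot w\|_2^2\lesssim2^{-10j}\|\nabla\dot w\|_2^2$. Therefore
\begin{equation}\label{eq:square}
 \sum_N\int(1+Nd)^4N^2|\dot w_N|^2\lesssim\|\nabla\dot w\|_2^2 .
\end{equation}
Put $\rho_N=\int|S_Nu|^2dz$ and $b_N=N^{-2}\int|\Delta_yS_Nu|^2dz$. Then
$\sum_N\int b_N\lesssim\|\nabla u\|_2^2$, and $\rho_N\lesssim\delta(1+Nd)^2$ by
\eqref{eq:density}. From \eqref{eq:J1} and \eqref{eq:square},
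\[
 |J_2|^2\lesssim\|\nabla\dot w\|_2^2\sum_N\int\frac{\rho_Nb_N}{(1+Nd)^4}
 \lesssim D(u)^2\sum_N\int\min\Big(\frac{\rho_N}\delta,\frac\delta{\rho_N}\Big)b_N .
\]
The sum of the minimum over dyadic $\delta$ is bounded. So the average of $|J_2|$
over $\mathcal D$ is $O((\#\mathcal D)^{-1/2})\|\nabla u\|_2D(u)$, and
$\#\mathcal D\to\infty$ as $m\to0$.
\end{proof}

\subsection{The Euclidean limit}

For a real symmetric matrix $H$, let $|H|$ be its Hilbert--Schmidt norm, and set
\[
 q_H(\phi)=\int_{\R^3}H\nabla\phi\cdot\nabla\bar\phi,\qquad
 K_H(\phi)=q_H(\phi)-\|\phi\|_6^6 .
\]
By translation invariance, $q$ and $K_f$ do not change if $T$ is replaced by
$T^0=T-\nabla\bw(0)\cdot\nabla$. We use the sequential notation of
Section~\ref{sec:near}.

\begin{lemma}\label{lem:limit}
Let $f\in\Sm$ be smooth and $f\wk\phi\ne0$. Along a subsequence, there is a symmetric $H$ with
$\tr H=3$ and $|H|\le\frac52$ such that, whenever $g\Rightarrow\zeta$ and $g'\wk\xi$,
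\begin{gather*}
 q(g,g')\to q_H(\zeta,\xi),\qquad dK_f(g)g'\to dK_H(\zeta)\xi,\\
 \langle\psi_j,T^0g\rangle\to\ell_j(Hx\cdot\nabla\zeta+\tfrac32\zeta).
\end{gather*}
\end{lemma}

\begin{proof}
Some ball of radius $C\lambda$ about $0$ carries mass $\gtrsim\lambda^2$.
By \eqref{eq:density}, $d(0)\gtrsim r:=m^{-1/4}\lambda$ for each $\delta$ and each
choice of $z$. On a ball of radius $\sim r$ we thus have $\Delta\bw=3$, and
$D^2\bw$ is bounded and harmonic there. Hence $D^2\bw(\lambda\,\cdot)$ converges in
$C^\infty_{\rm loc}$ to a constant matrix $H$ of trace $3$. Its eigenvalues satisfy
$|h_i-1|\le1+2\eta$, so $|H|^2=3+\sum_i(h_i-1)^2\le\frac{25}4$.

If $\psi$ is supported in $|x|\le C\lambda$, then \eqref{eq:kernel} and H\"older's
inequality in $y$ give
\begin{equation}\label{eq:Rsmall}
 \|\bR\psi\|_p\lesssim(\lambda/r)^{2/p'}\|\psi\|_p,\qquad
 \|\bR\psi\|_{H^1}\lesssim(\lambda/r)\|\nabla\psi\|_2 .
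\end{equation}
For the first two limits we may take $g=\zeta_\lambda$ with $\zeta\in C_c^\infty$, by
the uniform bounds. Use skew-symmetry to move $T^0$ off $g'$ in every term.
The terms with $\bR$ then vanish in the limit by \eqref{eq:Rsmall}, and after
rescaling the rest of $T^0$ converges to $Hx\cdot\nabla+\frac32$.
For the third limit, move $T^0$ onto $\psi_j$. By \eqref{eq:Rsmall} and
approximation, $\|\bR\psi_j\|_{6/5}\to0$. The rest of $T^0\psi_j$ converges in
$L^{6/5}$ after rescaling, being dominated by $C(1+|x|)^{-5}$.
\end{proof}

\begin{lemma}\label{lem:aniso}
Let $\tr H=3$ and $|H|\le\frac52$. If $E(\phi)\le G/3$ and $\|\nabla\phi\|_2^2\ge G$, then
\begin{equation}\label{eq:aniso}
 q_H(\phi)\le G+\tfrac52(\|\nabla\phi\|_2^2-G).
\end{equation}
If $Q(\xi)\le0<\ell_0(\xi)$, then $dK_H(W)\xi\le-\ell_0(\xi)$.
\end{lemma}

\begin{proof}
Diagonalize $H$ and write $3\|\partial_j\phi\|_2^2=G(1+t_j)$, so that $t_j>-1$.
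Let $s_1,s_2,s_3$ be the elementary symmetric functions of the $t_j$. Then $s_1\ge0$.
Rescaling each variable separately in the Sobolev inequality gives
$\|\phi\|_6^6\le G\prod_j(1+t_j)$. The energy bound gives
$\|\phi\|_6^6\ge G(1+s_1)$. Hence $s_2+s_3\ge0$.

If $t_1,t_2<0$, then $t_3\ge|t_1|+|t_2|$ and
$s_2+s_3\le t_1t_2-|t_1|t_3<0$, which is impossible.
So either all $t_j\ge0$ or $s_3\le0$. In both cases $s_2\ge0$, that is,
$|t|\le s_1$. Thus $q_H(\phi)\le G+\frac G3|H|s_1$, which gives \eqref{eq:aniso}.

It follows that $K_H(\phi)\le-\frac12(\|\nabla\phi\|_2^2-G)$ for such $\phi$, while
$K_H(W)=0$. If $Q(\xi)<0<\ell_0(\xi)$, apply this to $W+s\xi$ and let
$s\downarrow0$. If $Q(\xi)=0$, apply the result to $\xi+\tau W$ and let
$\tau\downarrow0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:proof}

\subsection{The sign of the virial}

Define
\begin{gather*}
 \mathcal O_m=\{f\in\Sigma_m\setminus\cW_m^0:\|\nabla f\|_2^2>G-\sqrt m\},\\
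 \Theta(f)=\min\big\{1,\ (\gamma(m)-E(f))^{1/2}+\dist_{H^{-1}}(E'(f),\R f)+|I(f)|\big\}.
\end{gather*}
By \eqref{eq:sides}, $\cB_m\subset\mathcal O_m$ for small $m$.

\begin{proposition}\label{prop:sign}
There is $c_1>0$ such that, for all small $m$ and all smooth $f\in\mathcal O_m$,
\[
 K_f(f)\le-c_1\big(\|\nabla f\|_2D(f)+\Theta(f)\|\nabla f\|_2^2\big).
\]
\end{proposition}

\begin{proof}
Suppose that the inequality fails along a sequence with $m\to0$ and $c_1\to0$.
Both sides are invariant under translations and phase rotations. Let
$\|\nabla f\|_2^2\to a\in[G,\infty]$. Since $E(f)<G/3$, we have
$\|f\|_6^6\ge3\|\nabla f\|_2^2-2G$.

If $a=\infty$, Proposition~\ref{prop:virial} gives
$K_f(f)\le-(\frac12-o(1))\|\nabla f\|_2^2$. This is a contradiction, as
$D(f)\le\|\nabla f\|_2$.

If $G<a<\infty$, take $\phi$ from Lemma~\ref{lem:bubble} and choose
$g\Rightarrow\phi$. Then $f-g\wk0$ and
$\|\nabla(f-g)\|_2^2\to a-\|\nabla\phi\|_2^2$. By
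Proposition~\ref{prop:virial}(i) and Lemmas~\ref{lem:limit} and \ref{lem:aniso},
\[
 q(f)=q_H(\phi)+q(f-g)+o(1)\le G+\tfrac52(a-G)+o(1).
\]
So $\limsup K_f(f)\le-\frac12(a-G)$, again a contradiction.

If $a=G$, apply Lemma~\ref{lem:neck}. Since $f\notin\cW_m^0$, we have
$\ell_0(\xi)>0$. Write $K_f(v)=\langle E_\omega'(v),T^0v\rangle$.
In the first alternative of Lemma~\ref{lem:neck}(b), \eqref{eq:U} gives
$\|T^0U\|_6\lesssim1$ and $K_f(v)=O(\lambda)=o(\eps)$. In the second,
Lemma~\ref{lem:limit} gives
$K_f(v)/\eps\to\mu\,\ell_0(Hx\cdot\nabla W+\frac32W)=\mu G$.
So $K_f(v)/\eps\to\mu G$ in both cases. Since $dK_H(W)W=-4G$,
\begin{align*}
 \frac{K_f(f)}\eps&=\frac{K_f(v)}\eps+dK_f(v)\frac{f-v}\eps+O(\eps)\\
 &\to\mu G+dK_H(W)\big(\xi+\tfrac\mu4W\big)=dK_H(W)\xi<0
\end{align*}
by Lemma~\ref{lem:aniso}. On the other hand, $v$ and $Tv$ are real, so
$|I(f)|\lesssim\|f-v\|_{H^1}\lesssim\eps$. With Lemma~\ref{lem:neck}(c), this gives
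$D(f)+\Theta(f)\lesssim\eps$, which is the final contradiction.
\end{proof}

\subsection{Blow-up and the optimal constant}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:sharp}]
The first assertion is Proposition~\ref{prop:gamma}, and data in
$\overline{\cW_m}$ are global by Theorem~\ref{thm:main}.
Let $m$ be small and let $u$ be a smooth solution that stays in $\mathcal O_m$.
By Propositions~\ref{prop:virial}(iii) and \ref{prop:sign}, there is $c_2>0$ with
\begin{equation}\label{eq:ode}
 \frac d{dt}I(u)\le-c_1\Theta(u)\|\nabla u\|_2^2\le-c_2\Theta(u)\Big(1+\frac{I(u)^2}m\Big).
\end{equation}
Integrating the derivative of $\arctan(I(u)/\sqrt m)$ over the lifespan $J$ gives
\begin{equation}\label{eq:life}
 \int_J\Theta(u(t))\,dt\le C\sqrt m .
\end{equation}
This proves the lifespan bound for smooth data in $\cB_m$. As $\cB_m$ is open in
$\Sm$, continuous dependence extends the bound to all of $\cB_m$.

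It remains to treat $u_0\notin\overline{\cW_m}$ with $E(u_0)=\gamma(m)$ that is not
a critical point on $\Sm$. Such a datum is a limit of points of lower energy,
and hence of smooth data in $\cB_m$. Let $u_k$ be their solutions, and suppose
that $u$ is global. Then the lifespans of the $u_k$ exhaust $\R$.
The distance from $E'(u(t))$ to $\R u(t)$ is continuous in $t$ and positive at
$t=0$. So \eqref{eq:ode} gives $I(u_k(-1))-I(u_k(1))\ge2\tau$ for large $k$, with a
fixed $\tau\in(0,1)$. Since $I(u_k)$ decreases, $|I(u_k(t))|\ge\tau$ either for all
$t\ge1$ or for all $t\le-1$ in the lifespan. This contradicts \eqref{eq:life}
for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:c}]
We may assume that the mass $m$ is positive.

(a) Put $e=G/3-cm/2$. By \eqref{eq:sobolev}, $\Sigma(m,e)$ does not meet
$\{A_c=G\}$, so $\Sigma(m,e)\cap\{A_c<G\}\subset\cW(m,e)$.
If $u_0$ is a critical point on $\Sm$, the solution is a standing wave. This
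covers the case $A_c(u_0)=G$, in which $u_0$ is an extremal of \eqref{eq:sobolev}.
Otherwise $u_0$ is a limit of points of lower energy with $A_c<G$, and
Theorem~\ref{thm:main}(ii) applies.

(b) Fix $c'\in(c_*,c)$. The open invariant set
$\mathcal U=\{f\in\Sm:E_{c'}(f)<G/3\}$ contains $u_0$, and it lies in $\Sigma_m$ for
small $m$. By \eqref{eq:barrier}, there is $\tau>0$ such that
$|\|\nabla f\|_2^2-G|>\tau\sqrt m>cm$ on $\mathcal U$ for small $m$.
So $\mathcal U$ splits into two open invariant sets, on which $A_c<G$ and $A_c>G$
respectively. By \eqref{eq:sides}, the first lies in $\cW_m$ and the second in
$\mathcal O_m$. Apply Theorem~\ref{thm:main} to the first, and \eqref{eq:life} with
smooth approximation to the second.

(c) Take any sequence $m\to0$. The component $\cB(m,\gamma(m)+m^4)$ contains
$\kappa_m$, and hence a point $g$ with $A_*(g)=G$. By Lemma~\ref{lem:bubble}, we may
assume $g\Rightarrow W$. The function $\cE_g$ is uniformly concave near $0$. So for a
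suitable sign, $f=\nn(g\pm m^{3/2}Z_0)$ lies in $\Sigma_m$.
We have $A_*(f)=G+o(m)$, and $E_*(f)=G/3+o(m)$ by \eqref{eq:gamma} and
\eqref{eq:barrier}. Applying Lemma~\ref{lem:neck} to $f$, we find
\[
 \langle E_\omega'(f),f\rangle=6E_\omega(f)-2A_\omega(f)=o(m).
\]
By part (d) of that lemma, $\eps=o(m)$ and $\cE_f'(0)=O(\eps)$.
Choose $\eps\ll s\ll m$. Then $\cE_f(s)<\cE_f(0)$ and $\cE_f$ decreases on $[s,1]$.
Hence $u_0=\nn(f+sZ_0)\in\cB_m$, and its solution blows up in both directions.
Finally, for small $m$,
\begin{align*}
 A_c(u_0)&=G-(c_*-c)m+o(m)<G,\\
 E_c(u_0)&\le\tfrac G3-\tfrac12(c_*-c)m+o(m)<\tfrac G3. \qedhere
\end{align*}
\end{proof}

\end{document}
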